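\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Ricci flow between black holes on compact manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the Ricci flow on $\overline{D^2}\times\Sp^m$, for $m\geq2$, with the metric of the boundary $\Sp^1\times\Sp^m$ held fixed. When the circle is short, the boundary has a small and a large Schwarzschild filling. We prove that the leading unstable mode of the small one generates two ancient solutions. The first exists for all time and converges to the large Schwarzschild metric. Along the second, the central sphere collapses in finite time, and after a surgery the flow converges to the flat metric on $\Sp^1\times\overline{B^{m+1}}$ (see Theorem \ref{thm_main} and Corollary \ref{cor_surgery}). This establishes the picture that Headrick and Wiseman found numerically in 2006 for $m=2$.
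\end{abstract}

\maketitle

\section{Introduction}

The stationary points of Hamilton's Ricci flow \cite{Ha}
\begin{align}\label{equn_RF}
\frac{\partial}{\partial t}g=-2\Ric_g
\end{align}
are the Ricci-flat metrics. On a closed manifold, no non-trivial solution travels from one of them to another. Indeed, Perelman's $\lambda$-functional \cite{Pe} would vanish at both ends, and it increases strictly unless the metric is Ricci-flat.

On compact manifolds with boundary, short-time existence was obtained under various boundary conditions in \cite{Sh,Pu,Gi,Ch}. Convergence is known mainly when the limit has constant curvature, see \cite{Sh,Co}. Recently, G. Li \cite{Li1,Li2} proved that the normalized flow on a rotationally symmetric ball, driven by its boundary mean curvature, converges to the complete hyperbolic metric. The argument in \cite{Li1} propagates three inequalities together. Two come from the maximum principle, and the third from integrating a first order identity in the radial direction. The boundary conditions become Robin relations, in which one inequality supplies the sign needed by another. The resulting one-sided control of the metric leads to long-time existence and convergence. Following \cite{Li1}, we will look for preserved inequalities, in a problem with several competing equilibria.

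Let $m\geq2$, $\kappa=m-1$ and $\overline M=\overline{D^2}\times\Sp^m$. We call $\{0\}\times\Sp^m$ the core. Give $\partial M$ the metric $\gamma_\beta=d\theta^2+g_{\Sp^m}$, where $\theta\in\mathbb R/\beta\mathbb Z$ and $g_{\Sp^m}$ is the unit round metric. For $c\in(0,1)$, the Schwarzschild metric
\begin{align}\label{equn_Schw}
V^{-1}dr^2+c^{-2}V\,d\theta^2+r^2g_{\Sp^m},\qquad V=1-(1-c^2)r^{-\kappa},
\end{align}
on $(1-c^2)^{1/\kappa}\leq r\leq1$ is Ricci-flat and induces $\gamma_\beta$ at $r=1$. It is smooth at the core exactly when
\begin{align}\label{equn_sigma}
\sigma(c):=\frac{4\pi}{\kappa\beta}\,c\,(1-c^2)^{1/\kappa}
\end{align}
equals $1$. The function $\sigma$ vanishes at $0$ and $1$, and has a single critical point. Let $\beta_*$ be the value of $\beta$ for which $\max\sigma=1$; for $m=2$, $\beta_*=8\pi/\sqrt{27}$. If $\beta<\beta_*$, then $\sigma=1$ has two simple roots $c_L<c_S$. They give the large black hole $g_L$ and the small black hole $g_S$ of York \cite{Yo}. A third Ricci-flat filling is the flat metric on $\Sp^1\times\overline{B^{m+1}}$, known as hot flat space.

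Gross, Perry and Yaffe \cite{GPY} found that the complete Schwarzschild metric has a negative mode, and its analogue in a cavity was studied in \cite{Al,GR}. Headrick and Wiseman \cite{HW} then considered, for $m=2$ and $O(2)\times O(m+1)$-invariant metrics, the problem
\begin{align}
&\label{equn_P1}\frac{\partial}{\partial t}g=-2\Ric_g\quad\text{in }\overline M,\\
&\label{equn_P2}g^T=\gamma_\beta\quad\text{on }\partial M,
\end{align}
where $g^T$ is the part of $g$ tangential to the boundary. They simulated the two flows seeded by the negative mode of $g_S$. One approached $g_L$. The other became singular, and approached hot flat space after a surgery. Related simulations for the Taub-Bolt metric appear in \cite{HSW}. On the rigorous side, Takahashi \cite{Ta} constructed an ancient solution coming out of the complete Schwarzschild metric. To our knowledge, neither end state observed in \cite{HW} has been established.

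\begin{question}\label{ques}
Let $\beta<\beta_*$. Does one of the two solutions to \eqref{equn_P1}--\eqref{equn_P2} seeded by the unstable mode of $g_S$ converge to $g_L$? Does the other one become singular in finite time, and converge to hot flat space after surgery?
\end{question}

A smooth $O(2)\times O(m+1)$-invariant metric has the form
\begin{align}\label{equn_form}
g=ds^2+f(s)^2d\theta^2+b(s)^2g_{\Sp^m},
\end{align}
where $s$ is the distance to the core. Smoothness at the core requires $f_s(0)=k:=2\pi/\beta$. We impose \eqref{equn_P2} and the compatibility condition
\begin{align}\label{equn_compat}
(\Ric_g)^T=0\quad\text{on }\partial M.
\end{align}
We call such a metric \emph{admissible} if $f_s>0$ and $b_s/f>0$ on $\overline M$. Then $\rho=f\in[0,1]$ is a radial coordinate, and we define the following smooth functions of $\rho$:
\begin{align}\label{equn_U}
\psi=\frac{f_s-k}{f^2},\qquad z=\frac{b_s}{f},\qquad U(g)=(\psi,-z).
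\end{align}
Inequalities between pairs of functions are understood in each component and at each $\rho\in[0,1]$. The metrics $g_L$ and $g_S$ are admissible, and $U(g_L)>U(g_S)$.

Our main theorem is as follows.

\begin{thm}\label{thm_main}
Let $m\geq2$ and $\beta<\beta_*$. In the variables \eqref{equn_U}, the linearization of \eqref{equn_P1}--\eqref{equn_P2} at $g_S$ has a simple eigenvalue $\mu>0$ with an eigenfunction $\phi>0$, and no eigenvalue has larger real part. There exist ancient solutions $g^+(t)$ and $g^-(t)$ to \eqref{equn_P1}--\eqref{equn_P2} which converge smoothly to $g_S$ as $t\to-\infty$, with
\begin{align}\label{equn_asymp}
U(g^\pm(t))=U(g_S)\pm e^{\mu t}\phi+O(e^{2\mu t}).
\end{align}
The solution $g^+(t)$ exists for all $t\in\mathbb R$, and converges smoothly and exponentially fast to a metric isometric to $g_L$ as $t\to\infty$. The solution $g^-(t)$ becomes singular at a finite time, at which the core shrinks to a point.
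\end{thm}

In particular, there is an eternal Ricci flow on $\overline M$ joining two non-isometric Ricci-flat metrics. The two end states are special cases of the next theorem, which needs no smallness assumption.

\begin{thm}\label{thm_basin}
Let $m\geq2$, and let $g(t)$, $0\leq t<T$, be the maximal solution to \eqref{equn_P1}--\eqref{equn_P2} starting from an admissible metric $g_0$.
\begin{enumerate}
\item If $\beta<\beta_*$ and $U(g_0)>U(g_S)$, then $T=\infty$, and $g(t)$ converges smoothly and exponentially fast to a metric isometric to $g_L$.
\item If $\beta<\beta_*$ and $U(g_0)<U(g_S)$, then $T<\infty$.
\item If $\beta>\beta_*$, then $T<\infty$ for every admissible $g_0$.
\end{enumerate}
Whenever $T<\infty$, the radius of the core is at most $\sqrt{2\kappa(T-t)}$, while $b\geq C^{-1}f^2$ on $\overline M\times[0,T)$ for some $C>0$.
\end{thm}

Our argument resembles that of \cite{Li1}, but applies to the first derivatives $f_s$ and $b_s$, rather than to curvatures. With $f$ as the coordinate, a lower bound for $f_s$ and an upper bound for $b_s$ protect each other, in the interior and on the boundary. They do so with the help of a lower bound for $b$, which follows from them by a radial integration. In Section \ref{section_3} we compare $U$ with an explicit family through $U(g_L)$ and $U(g_S)$. This reduces the dynamics to one ordinary differential equation, from which Theorem \ref{thm_basin} follows in Section \ref{section_4}. The ancient solutions are constructed in Section \ref{section_5}.

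\vskip0.2cm
To continue past the singularity, we need the flow on the third filling. This is treated in Section \ref{section_6}.

\begin{thm}\label{thm_flat}
Let $m\geq2$ and $\beta>0$. Let $g_0$ be a smooth metric of the form \eqref{equn_form} on $\Sp^1\times\overline{B^{m+1}}$, where now $s$ is the distance to $\Sp^1\times\{0\}$. Assume \eqref{equn_P2}, \eqref{equn_compat}, $b_s>0$ and $f_s\geq0$. Then the solution to \eqref{equn_P1}--\eqref{equn_P2} starting from $g_0$ exists for all $t\geq0$, and converges smoothly and exponentially fast to a metric isometric to hot flat space.
\end{thm}

By a \emph{surgery} on an admissible metric we mean the following operation. Remove a neighborhood $\{b<r_0\}$ of the core, and glue in $\Sp^1\times B^{m+1}$ so that the new metric is smooth and invariant, with $b_s>0$ and $f_s\geq0$.

\begin{cor}\label{cor_surgery}
For every $r_0\in(0,1)$, a surgery at radius $r_0$ can be performed on $g^-(t)$ at all times close enough to its singular time. After any such surgery, the flow exists for all time and converges to hot flat space.
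\end{cor}

Theorem \ref{thm_main} and Corollary \ref{cor_surgery} answer Question \ref{ques} affirmatively, for all $m\geq2$ and all $\beta<\beta_*$.

\begin{Remark}
As in \cite{HW}, we stay in the invariant class, and the surgery is performed by hand. Without symmetry, prescribing the induced metric is not an elliptic boundary condition for the Einstein equation \cite{An}. We make no claim about non-invariant perturbations, or about the complete Schwarzschild metric.
\end{Remark}

Throughout, $\kappa=m-1$ and $k=2\pi/\beta$, and a prime denotes the derivative in the radial coordinate in use.

\section{Preliminaries}\label{section_2}

For a metric \eqref{equn_form}, put
\[
N=f_s,\qquad B=b_s,\qquad p=N/f,\qquad q=B/b.
\]
The Ricci flow is equivalent to
\begin{align}\label{equn_fb}
f_t=N_s+mqN,\qquad b_t=B_s+pB-\kappa\frac{1-B^2}{b},
\end{align}
together with $[\partial_t,\partial_s]=-(N_s/f+mB_s/b)\,\partial_s$. The boundary condition \eqref{equn_P2} says that both right-hand sides in \eqref{equn_fb} vanish on $\partial M$, where $f=b=1$. Differentiating in $s$ gives
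\begin{align}
&\label{equn_Ns}N_t=N_{ss}+(mq-p)N_s-mq^2N,\\
&\label{equn_Bs}B_t=B_{ss}+\big(p+(m-2)q\big)B_s+\Big(\kappa\frac{1-B^2}{b^2}-p^2\Big)B.
\end{align}

We now use $\rho=f$ as the coordinate, so that $N=k+\rho^2\psi$ and $B=\rho z$. From here on, $\partial_t$ is taken at fixed $\rho$. The operator $\partial_t-\partial_s^2$ above becomes $\partial_t-N^2\partial_\rho^2+mqN\partial_\rho$. Therefore,
\begin{align}
&\label{equn_N}N_t=N^2(N''-\rho^{-1}N')-mq^2N,\\
&\label{equn_bt}b_t=N^2(b''+\rho^{-1}b')-\frac{\kappa+\rho^2z^2}{b}.
\end{align}
We regard $\psi$ and $z$ as radial functions on the closed unit ball of $\mathbb R^4$, whose Laplacian is $\Delta=\partial_\rho^2+3\rho^{-1}\partial_\rho$. Thus $\rho=0$ is an interior point. Equations \eqref{equn_N} and \eqref{equn_Bs} become
\begin{align}
&\label{equn_psi}\psi_t=N^2\Delta\psi-\frac{mNz^2}{b^2},\\
&\label{equn_z}z_t=N^2\Delta z-\frac{2Nz}{b}(z+\rho z')+\frac{\kappa(1-\rho^2z^2)z}{b^2},
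\end{align}
where $b$ is determined by the radial identity
\begin{align}\label{equn_b}
b'=\frac{\rho z}{N},\qquad b(1,t)=1.
\end{align}
The boundary conditions at $\rho=1$ are
\begin{align}\label{equn_bc}
N'=\psi'+2\psi=-mz,\qquad N(z'+2z)=\kappa(1-z^2).
\end{align}

Conversely, let $(\psi,z)$ solve \eqref{equn_psi}--\eqref{equn_bc} with $N,b>0$. The two sides of \eqref{equn_bt} have the same $\rho$-derivative by \eqref{equn_psi}--\eqref{equn_b}, and both vanish at $\rho=1$ by \eqref{equn_bc}. So \eqref{equn_bt} holds. Reversing the computation, the metric $\tilde g=N^{-2}d\rho^2+\rho^2d\theta^2+b^2g_{\Sp^m}$ satisfies
\begin{align}\label{equn_X}
\partial_t\tilde g=-2\Ric_{\tilde g}-L_X\tilde g,\qquad X=N(N'+mq)\,\partial_\rho.
\end{align}
The field $X$ is smooth at the core and vanishes on $\partial M$. If $\Phi_t$ is its flow, then $g(t)=\Phi_t^*\tilde g(t)$ solves \eqref{equn_P1}--\eqref{equn_P2}. This is the solution meant in our theorems. When higher order compatibility conditions fail at $t=0$, the maps $\Phi_t$ have only finite regularity at $\partial M$. Statements about smoothness then refer to the isometric flow obtained by normalizing $\Phi_t$ at a positive time.

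Note that $X=0$ for a Ricci-flat metric. Hence, if $U$ converges smoothly and exponentially fast to $U(g_L)$ or $U(g_S)$, then $\Phi_t$ converges to a diffeomorphism, and $g(t)$ converges as well.

\begin{lem}\label{lem_reg}
For smooth initial data with $N,b>0$ satisfying \eqref{equn_bc}, the system \eqref{equn_psi}--\eqref{equn_bc} has a unique short-time solution in $C^{2+\alpha,1+\alpha/2}$, which is smooth for $t>0$.

If $|\psi|$, $|z|$, $N^{-1}$ and $b^{-1}$ are bounded by $C$ on a time interval $[t_0,t_1)$, then each derivative of $\psi$ and $z$ is bounded on $[t_0+\delta,t_1)$ by a constant depending only on $C$, $\delta>0$, its order, $m$ and $\beta$. In particular, the solution continues past $t_1$ if $t_1<\infty$.
\end{lem}
\begin{proof}
Each component $w$ solves a scalar problem
\[
w_t=N^2\Delta w+Y\cdot\nabla w+F,\qquad \partial_\nu w=G,
\]
where $Y,F,G$ are smooth functions of the point and of $\psi,z,b$. By \eqref{equn_b}, $b$ is at least as regular as $z/N$. Freezing the coefficients, existence and uniqueness follow from the Schauder theory of the Neumann problem and a contraction on a short time interval.

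Under the stated bounds, the scalar problems are uniformly parabolic with bounded $Y,F,G$. The Krylov--Safonov estimate and its version for oblique boundary conditions bound $\psi$ and $z$ in a parabolic H\"older norm. The $C^{1+\alpha}$ and Schauder estimates then bound all derivatives successively. For these linear estimates, see \cite[Chapters IV, V and VII]{Lieb}.
\end{proof}

\begin{lem}\label{lem_apriori}
Let $(\psi,z)$ be the maximal solution on $[0,T)$ with admissible initial data.
\begin{enumerate}
\item There are constants $N_1,c_0>0$ such that $N\leq N_1$ and $z\geq c_0$. Consequently, the metric stays admissible and $c_0\rho^2/(2N_1)\leq b\leq1$.
\item If $T<\infty$, then $b(0,t)^2\leq2\kappa(T-t)$.
\item If $T=\infty$, then $\max\psi(\cdot,t_1)<0$ for some $t_1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $N_1=\max N(\cdot,0)\geq k$. As long as $z>0$, we have $b\leq1$ and $N'(1,t)<0$, while $N(0,t)=k$. So \eqref{equn_N} gives $N\leq N_1$. Choose $0<c_0<\min z(\cdot,0)$ with $2c_0N_1<\kappa(1-c_0^2)$, and suppose that $z$ reaches $c_0$ for a first time. This cannot happen at $\rho=1$, where \eqref{equn_bc} would give $z'>0$. At an interior point, \eqref{equn_z} would give
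\[
z_t\geq c_0b^{-2}\big(\kappa(1-c_0^2)-2c_0N_1\big)>0,
\]
which is also impossible. The bounds for $b$ follow from \eqref{equn_b}.

(2) Suppose that $b\geq b_0>0$ on $[0,T)$. If $z$ attains its spatial maximum at $\rho=1$, then $z<1$ there by \eqref{equn_bc}. At an interior maximum, $z_t\leq\kappa b_0^{-2}z$. So $z$ is bounded.

Next, let $\ell=\log(Nb^m)$. By \eqref{equn_N} and \eqref{equn_bt},
\[
\ell_t=N^2(\ell''-\rho^{-1}\ell')+(N\ell'-mq)^2-mq^2+\frac{2mNz}{b}-\frac{m\kappa}{b^2}.
\]
By \eqref{equn_bc}, $\ell'(1,t)=0$. Hence $\ell_t\geq-m\kappa b_0^{-2}$ at any spatial minimum in $(0,1]$. Since also $\ell(0,t)\geq\log(kb_0^m)$, the function $N\geq e^{\ell}$ has a positive lower bound on $[0,T)$. Finally, $\psi(1,t)=N(1,t)-k$ is bounded, so $\psi$ is bounded by \eqref{equn_psi}. By Lemma \ref{lem_reg} the solution continues past $T$, a contradiction.

Since $b$ increases in $\rho$, it follows that $\liminf_{t\to T}b(0,t)=0$. At $\rho=0$, equation \eqref{equn_bt} reads $b_t=2kz-\kappa/b$, so $(b^2)_t\geq-2\kappa$. Integrating up to $T$ proves (2).

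(3) Let $\delta=\min\{k/2,mc_0/4\}$, and consider a spatial maximum of $\psi$ with $\psi\geq-\delta$. It is not at $\rho=1$, since there $\psi'=-mz-2\psi<0$. At this point $N\geq k/2$, so $\psi_t\leq-mkc_0^2/2$. Thus $\max\psi$ falls below $-\delta$ in finite time.
\end{proof}

\section{Preserving inequalities along the Ricci flow}\label{section_3}

For $c\in(0,1)$, define
\[
N_c=k(1-c^2\rho^2)^{m/\kappa},\qquad \psi_c=\frac{N_c-k}{\rho^2},\qquad b_c=\Big(\frac{1-c^2}{1-c^2\rho^2}\Big)^{1/\kappa},
\]
and let $U_c=(\psi_c,-c)$. Writing $\sigma=\sigma(c)$, we obtain by differentiation
\begin{align}
&\label{equn_id1}2cN_cb_c=\sigma\kappa(1-c^2\rho^2),\qquad N_cb_c'=\sigma c\rho,\qquad N_c'=-\frac{m\sigma c\rho}{b_c},\\
&\label{equn_id2}\Delta\psi_c=\frac{m\sigma^2c^2}{N_cb_c^2},\qquad \partial_c\psi_c=-\frac{2mcN_c}{\kappa(1-c^2\rho^2)}.
\end{align}
Thus $U_c$ is strictly decreasing in $c$. When $\sigma(c)=1$, the metric \eqref{equn_Schw} has $\rho=\sqrt V/c$, $r=b_c$ and $U=U_c$. In particular, $U(g_L)=U_{c_L}$ and $U(g_S)=U_{c_S}$.

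We first record the inequality that comes from the radial identity.

\begin{lem}\label{lem_b}
Let $N,z>0$, and let $b$ be given by \eqref{equn_b}. If $U\geq U_c$ and $\sigma(c)\geq1$, then $b\geq b_c$. If $U\leq U_c$ and $\sigma(c)\leq1$, then
\begin{align}\label{inequn_b}
b\leq1-\frac{1-b_c}{\sigma(c)}\leq b_c.
\end{align}
\end{lem}
\begin{proof}
In the first case, $b'\leq\rho c/N_c=b_c'/\sigma\leq b_c'$. In the second, $b'\geq b_c'/\sigma\geq b_c'$. Integrate from $\rho$ to $1$, where $b=b_c=1$.
\end{proof}

We let the parameter evolve by
\begin{align}\label{equn_ODE}
\frac{dc}{dt}=\frac14\,c\,(1-c^2)\big(1-\sigma(c)\big).
\end{align}
A solution starting in $(0,1)$ remains there, and $\sigma(c(t))-1$ keeps its sign. By \eqref{equn_id2},
\begin{align}\label{inequn_speed}
|\partial_t\psi_{c(t)}|\leq\frac m2\,c^2N_c\,|\sigma-1|.
\end{align}

\begin{thm}\label{thm_barrier}
Let $U$ be an admissible solution on $[t_0,T)$, and let $c(t)$ solve \eqref{equn_ODE}.
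\begin{enumerate}
\item If $\sigma(c(t_0))>1$ and $U(t_0)>U_{c(t_0)}$, then $U(t)>U_{c(t)}$ on $[t_0,T)$.
\item If $\sigma(c(t_0))<1$ and $U(t_0)<U_{c(t_0)}$, then $U(t)<U_{c(t)}$ on $[t_0,T)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Suppose not, and consider the first time at which equality occurs in one component. At that time, $N\geq N_c$ and $z\leq c$ everywhere, and $b_c\leq b\leq1$ by Lemma \ref{lem_b}. There are four cases.

If $\psi=\psi_c$ at $\rho=1$, then $N'\leq N_c'$ there. By \eqref{equn_bc} and \eqref{equn_id1}, this says that $z\geq\sigma c>c$, a contradiction.

If $z=c$ at $\rho=1$, then $z'\geq0$ there, and \eqref{equn_bc} gives $2cN\leq\kappa(1-c^2)$. But $2cN\geq2cN_c=\sigma\kappa(1-c^2)$ at $\rho=1$, a contradiction.

If $\psi=\psi_c$ at an interior point, then $N=N_c$ and $\Delta\psi\geq\Delta\psi_c$ there. By \eqref{equn_psi} and \eqref{equn_id2},
\begin{align}\label{inequn_1}
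\psi_t\geq\frac{mc^2N_c}{b_c^2}(\sigma^2-1)\geq mc^2N_c(\sigma-1).
\end{align}
By \eqref{inequn_speed}, $(\psi-\psi_c)_t>0$, which is impossible at a first zero.

If $z=c$ at an interior point, then $z'=0$ and $\Delta z\leq0$ there. By \eqref{equn_z} and \eqref{equn_id1},
\begin{align}\label{inequn_2}
z_t\leq\frac{c}{b^2}\big(\kappa(1-c^2\rho^2)-2cNb\big)\leq-\kappa c(1-c^2)(\sigma-1).
\end{align}
Thus $z_t<dc/dt$, which is again impossible.

(2) At a first time of equality, we now have $N\leq N_c$, $z\geq c$ and $0<b\leq b_c\leq1$. The two boundary cases give, respectively,
\[
z\leq\sigma c<c,\qquad \kappa(1-c^2)\leq2cN\leq\sigma\kappa(1-c^2).
\]
The two interior cases give, respectively,
\[
\psi_t\leq-mc^2N_c(1-\sigma)<\partial_t\psi_c,\qquad z_t\geq\kappa c(1-c^2)(1-\sigma)>\frac{dc}{dt}.
\]
Each of these is a contradiction.
\end{proof}

\section{Convergence and singularities of the solution to \eqref{equn_P1}--\eqref{equn_P2}}\label{section_4}

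If $\beta<\beta_*$, then $\sigma>1$ exactly on $(c_L,c_S)$. Solutions to \eqref{equn_ODE} starting in $(0,c_S)$ converge to $c_L$, exponentially fast since $\sigma'(c_L)>0$. Those starting in $(c_S,1)$ converge to $1$. If $\beta>\beta_*$, then $\sigma<1$ everywhere, and all solutions converge to $1$.

\begin{proof}[Proof of Theorem \ref{thm_basin}]
The last assertion is contained in Lemma \ref{lem_apriori}. We will also use the following consequence of that lemma. Since $\psi_c\to0$ uniformly as $c\to0$, if $T=\infty$ then
\begin{align}\label{inequn_enter}
U(t_1)<U_c\quad\text{for some }t_1\text{ and all small }c>0.
\end{align}

(1) Choose $c(0)\in(c_L,c_S)$ so close to $c_S$ that $U(0)>U_{c(0)}$. By Theorem \ref{thm_barrier}, $U(t)>U_{c(t)}$ on $[0,T)$. Lemma \ref{lem_b} then gives $b\geq(1-c_S^2)^{1/\kappa}$, so $T=\infty$ by Lemma \ref{lem_apriori}(2).

By \eqref{inequn_enter} and Theorem \ref{thm_barrier}(2), there is a second solution $\tilde c(t)<c_L$ to \eqref{equn_ODE} such that
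\[
U_{c(t)}<U(t)<U_{\tilde c(t)}\qquad\text{for }t\geq t_1.
\]
Both $c(t)$ and $\tilde c(t)$ tend to $c_L$ exponentially fast. Hence $U(t)\to U(g_L)$ uniformly and exponentially fast. The bounds in Lemma \ref{lem_reg} hold on $[t_1,\infty)$, so by interpolation all derivatives converge exponentially fast too. As noted after \eqref{equn_X}, $g(t)$ then converges to a metric isometric to $g_L$.

(2), (3) Suppose that $T=\infty$. In case (2), choose $c(0)>c_S$ with $U(0)<U_{c(0)}$. In case (3), start from \eqref{inequn_enter}. In both cases, Theorem \ref{thm_barrier}(2) gives $U(t)<U_{c(t)}$ for all large $t$, where $c(t)\to1$. By \eqref{inequn_b},
\[
0<b(0,t)\leq1-\frac{1-(1-c(t)^2)^{1/\kappa}}{\sigma(c(t))}.
\]
Since $\sigma(c(t))\to0$, the right-hand side tends to $-\infty$. This contradiction completes the proof.
\end{proof}

\section{Ancient solutions coming out of the small black hole}\label{section_5}

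Let $\beta<\beta_*$. We write \eqref{equn_psi}--\eqref{equn_bc} as $U_t=\cF(U)$ and $\cB(U)=0$, where
\[
\cB(U)=\Big(\psi'+2\psi+mz,\ -z'-2z+\frac{\kappa(1-z^2)}{N}\Big)\Big|_{\rho=1}.
\]
Let $U_S=U(g_S)$, and let $\cL$ and $\cK$ be the derivatives of $\cF$ and $\cB$ at $U_S$. For $W=(\xi,\zeta)$, with $c=c_S$, $N=N_c$ and $b=b_c$, the identities \eqref{equn_id1} and \eqref{equn_id2} give
\begin{align*}
(\cL W)_1&=N^2\Delta\xi+\frac{mc^2\rho^2}{b^2}\xi+\frac{2mcN}{b^2}\zeta+\frac{2mc^2N}{b^3}w,\\
(\cL W)_2&=N^2\Delta\zeta-\frac{2cN}{b}\rho\zeta'-\frac{\kappa(1+c^2\rho^2)}{b^2}\zeta+\frac{2c^2\rho^2}{b}\xi+\frac{2c^2N}{b^2}w,\\
\cK W&=\Big(\xi'+2\xi-m\zeta,\ \zeta'+\big(2+\tfrac{2\kappa c}{N}\big)\zeta-\tfrac{2c}{N}\xi\Big)\Big|_{\rho=1}.
\end{align*}
Here the variation of $b$ is
\[
w(\rho)=\int_\rho^1\Big(\frac{x\,\zeta(x)}{N(x)}+\frac{c\,x^3\xi(x)}{N(x)^2}\Big)dx.
\]
The signs of the coupling terms give the following property.

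\vskip0.1cm
(P) \emph{Let $W\geq0$, and let $W_i$ vanish at some point. If the point is interior, then $(\cL W)_i\geq0$ there. If it is $\rho=1$, then $(\cK W)_i\leq0$.}
\vskip0.1cm

We use the Krein--Rutman theorem \cite{KR} in the following form. Suppose that a compact linear operator on an ordered Banach space maps the non-zero elements of the positive cone into its interior. Then its spectral radius is a positive simple eigenvalue, and it is the only eigenvalue with an eigenvector in the cone. We write $\mathbf 1=(1,1)$.

\begin{lem}\label{lem_eigen}
The problem $\cL\phi=\mu\phi$, $\cK\phi=0$ has a simple eigenvalue $\mu>0$ with a smooth eigenfunction $\phi>0$, and no eigenvalue has larger real part. Moreover, there is a smooth $\chi>0$ with $(2\mu-\cL)\chi=\mathbf 1$ and $\cK\chi=\mathbf 1$.
\end{lem}
\begin{proof}
For every $\Lambda$, the map $(\Lambda-\cL,\cK)$ from radial $C^{2,\alpha}$ pairs to $C^\alpha\times\mathbb R^2$ is Fredholm of index zero. Indeed, it is a compact perturbation of two scalar Neumann problems.

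Let $H=e^{A\rho^2}\mathbf 1$, with $A$ so large that $\cK H>0$. Then $(\Lambda-\cL)H>0$ for all large $\Lambda$. Suppose that $(\Lambda-\cL)W\geq0$ and $\cK W=0$. If $W$ had a negative value, then for some $a>0$ the pair $W+aH$ would be non-negative with a zero, contradicting (P). So $W\geq0$. In particular, the resolvent $(\Lambda-\cL)^{-1}$ with boundary condition $\cK W=0$ exists, and it is compact and positive on $C^\alpha$.

By the scalar strong maximum principle and the Hopf lemma, each component of such a $W$ is either identically zero or positive on $[0,1]$. The condition $\cK W=0$ does not allow exactly one component to vanish identically. So the Krein--Rutman theorem applies. It gives a simple real eigenvalue $\mu$ of $\cL$, independent of $\Lambda$, with eigenfunction $\phi>0$. Every eigenvalue $\lambda$ satisfies $|\Lambda-\lambda|\geq\Lambda-\mu$. Letting $\Lambda\to\infty$, we get $\operatorname{Re}\lambda\leq\mu$.

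We now show that $\mu>0$. For $c\in(c_L,c_S)$, the computations \eqref{inequn_1} and \eqref{inequn_2} apply to $U=U_c$ at every point. Together with \eqref{equn_id1}, they give
\[
\cF(U_c)\geq(\sigma-1)\big(mc^2N_c,\ \kappa c(1-c^2)\big),\qquad \cB(U_c)=(1-\sigma)\big(mc,\ 2c/\sigma\big).
\]
Divide by $c_S-c$ and let $c\to c_S$. Since $\sigma'(c_S)<0$, the pair $W_0=-\partial_cU_c|_{c=c_S}>0$ satisfies $\cL W_0>0$ and $\cK W_0<0$. Choose $a>0$ so that $a\phi-W_0$ is non-negative and its $i$-th component has a zero. By (P), this zero is interior, and there $a\mu\phi_i\geq(\cL W_0)_i>0$. Hence $\mu>0$.

Since $2\mu$ is not an eigenvalue, $\chi$ exists. If it were not positive, then for some $a\geq0$ the pair $\chi+a\phi$ would be non-negative with a zero. This contradicts (P), because $(2\mu-\cL)(\chi+a\phi)\geq\mathbf 1$ and $\cK(\chi+a\phi)=\mathbf 1$.
\end{proof}

The construction of an ancient solution between exponential barriers is a standard device for order preserving systems; compare the connecting orbits in \cite{DH}.

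\begin{proof}[Proof of Theorem \ref{thm_main}]
The statement on $\mu$ is Lemma \ref{lem_eigen}. Fix a sign, let $\delta=\delta(t)=\pm e^{\mu t}$, and put
\[
\overline U=U_S+\delta\phi+A\delta^2\chi,\qquad \underline U=U_S+\delta\phi-A\delta^2\chi.
\]
When $A|\delta|\leq1$ and $|\delta|$ is small, Taylor's formula gives
\[
\overline U_t-\cF(\overline U)=A\delta^2\mathbf 1+O(\delta^2),\qquad \cB(\overline U)=A\delta^2\mathbf 1+O(\delta^2),
\]
where the constants in $O(\delta^2)$ do not depend on $A$. The same holds for $\underline U$, with $-A$ in place of $A$. Fix $A$ large, and then $t_0$ very negative. For $t\leq t_0$, both expressions are positive for $\overline U$ and negative for $\underline U$.

For large $j$, take as initial data at $t=-j$
\[
U_S+\delta(-j)\phi+\big(0,\ \tau_j(\rho^2-1)\big).
\]
The first component of $\cB$ vanishes on these data, since it is affine. The last term changes the second component of $\cB$ by $2\tau_j$, so that component vanishes for a suitable $\tau_j=O(\delta(-j)^2)$. If $A$ was chosen large enough, the data are admissible and lie strictly between $\underline U(-j)$ and $\overline U(-j)$. Let $U^j$ be the resulting solution.

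\textbf{Claim:} $\underline U<U^j<\overline U$ as long as $U^j$ exists and $t\leq t_0$.

Consider a first contact, say with $\overline U$; the other case is symmetric. We mark the quantities of $\overline U$ with a bar. At that time, $N\leq\bar N$, $z\geq\bar z$ and $b\leq\bar b$, and all of these functions are uniformly close to those of $g_S$.

Suppose that the contact is at $\rho=1$, in the $i$-th component. Since $z<1$, the formula for $\cB$ gives $\cB_i(\overline U)\leq\cB_i(U^j)=0$, a contradiction.

Suppose that it is at an interior point. It suffices to show that $\cF_i(U^j)\leq\cF_i(\overline U)$ there, since then $(\overline U-U^j)_i$ has positive time derivative at its first zero. For $i=1$, this is immediate from \eqref{equn_psi}. For $i=2$, we have $\cF_2(U^j)\leq G(N,b)$ and $\cF_2(\overline U)=G(\bar N,\bar b)$, where
\[
G(N,b)=-N^2\Delta\bar z+\frac{2N\bar z(\bar z+\rho\bar z')}{b}-\frac{\kappa(1-\rho^2\bar z^2)\bar z}{b^2}.
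\]
At $g_S$, we have $\partial_NG=2c^2/b>0$ and $\partial_bG=2c^2N/b^2>0$. As $\bar z$ is $C^2$-close to $c_S$, these signs persist near $g_S$ if $t_0$ is negative enough. So $G(N,b)\leq G(\bar N,\bar b)$. This proves the \textbf{Claim}.

By Lemma \ref{lem_reg}, $U^j$ exists on $[-j,t_0]$, and its derivatives are bounded on $[-j+1,t_0]$ uniformly in $j$. A subsequence converges to an admissible solution $U^\pm$ on $(-\infty,t_0]$ with $\underline U\leq U^\pm\leq\overline U$. This gives \eqref{equn_asymp}. By interpolation, $U^\pm(t)\to U_S$ smoothly and exponentially fast as $t\to-\infty$. Normalizing $\Phi_t$ to tend to the identity as $t\to-\infty$, we obtain Ricci flows $g^\pm(t)$ that converge to $g_S$.

Since $\phi>0$, we have $U^+(t)>U_S>U^-(t)$ for very negative $t$. The remaining assertions now follow from Theorem \ref{thm_basin}.
\end{proof}

\section{The case of $\Sp^1\times\overline{B^{m+1}}$}\label{section_6}

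Here we use the area radius $r=b\in[0,1]$ as the coordinate, as in the work of Oliynyk and Woolgar \cite{OW} on rotationally symmetric flows. From \eqref{equn_fb},
\[
p_t=p_{ss}+(p+mq)p_s-(p^2+mq^2)p.
\]
Taking $\partial_t$ at fixed $r$, this equation and \eqref{equn_Bs} become
\begin{align}
&\label{equn_Br}B_t=B^2B''+\frac{\kappa-B^2}{r}B'+\Big(\kappa\frac{1-B^2}{r^2}-p^2\Big)B,\\
&\label{equn_pr}p_t=B^2p''+\frac{\kappa+B^2}{r}p'-\Big(p^2+\frac{mB^2}{r^2}\Big)p.
\end{align}
At $r=1$, the boundary conditions are
\begin{align}\label{equn_bcr}
BB'=\kappa(1-B^2)-pB,\qquad Bp'=-(p+mB)p.
\end{align}
Conversely, given a solution, define $u=\log f=-\int_r^1p/B$. Then
\[
u_t=B^2u''+r^{-1}(\kappa+B^2)u',
\]
since both sides have the same $r$-derivative and vanish at $r=1$. As in Section \ref{section_2}, we recover a solution to \eqref{equn_P1}--\eqref{equn_P2} by pulling back along the flow of $\big(BB'+pB-\kappa(1-B^2)/r\big)\partial_r$.

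To remove the singularity at $r=0$, write
\[
B=1-r^2\omega,\qquad p=r\eta,\qquad Q=\frac{B^{-2}-1}{r^2}=\frac{(1+B)\,\omega}{B^2}.
\]
Regard $\omega,\eta,Q$ as radial functions on the unit ball of $\mathbb R^{m+3}$, and let $\Delta$ now be its Laplacian. Then
\begin{align}
&\label{equn_omega}\omega_t=B^2(\Delta\omega+\kappa Qr\omega')+\kappa(2+B)\omega^2+B\eta^2,\\
&\label{equn_eta}\eta_t=B^2\big(\Delta\eta+\kappa Q(r\eta'+\eta)\big)-r^2\eta^3,\\
&\label{equn_Q}Q_t=B^2(\Delta Q+\kappa QrQ')-\tfrac32B^4(2Q+rQ')^2+2B^{-2}\eta^2.
\end{align}
The system \eqref{equn_omega}, \eqref{equn_eta}, \eqref{equn_bcr} has the form used in the proof of Lemma \ref{lem_reg}. So it has a unique maximal solution, and bounds for $|\omega|$, $|\eta|$ and $B^{-1}$ give bounds for all derivatives and allow us to continue it.

\begin{lem}\label{lem_flat}
Under the assumptions of Theorem \ref{thm_flat}, we have $p\geq0$, and $|\omega|$, $\eta$, $B$ and $B^{-1}$ are bounded independently of $t$.
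\end{lem}
\begin{proof}
The function $\eta$ solves a linear equation with a homogeneous Robin condition, so $\eta\geq0$. By \eqref{equn_bcr}, a positive spatial maximum of $p$ lies in $(0,1)$, and there $p_t\leq-p^3$. Hence
\[
p\leq p_1:=\max p(\cdot,0),\qquad p^2\leq\frac1{2t}.
\]
Similarly, a maximum of $B$ exceeding $1$ lies in $(0,1)$, and there $B_t<0$. So $B$ is bounded above.

Let $B_*\in(0,1]$ solve $\kappa(1-B_*^2)=p_1B_*$. By \eqref{equn_bcr}, a minimum of $B$ below $B_*$ lies in $(0,1)$. There,
\begin{align}\label{inequn_Bmin}
B_t\geq\big(\kappa(1-B^2)-p^2\big)B.
\end{align}
The right-hand side is at least $-p_1^2B$, and it is positive if $t\geq1$ and $B^2<1/2$. Therefore $B\geq B_0$ for a constant $B_0>0$. In particular, $\omega(1,t)$ is bounded, and \eqref{equn_omega} shows that $\omega$ is bounded below.

It remains to bound $Q$ and $\eta$ from above. For $A\geq1$, let
\[
y=(1+Ar^2)^{-1},\qquad \bar\eta=C_1\sqrt{Ay},\qquad C_1=2p_1+1.
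\]
We claim that $Q<A$ and $\eta<\bar\eta$ at all times, if $A$ is large.

Where $Ar^2\geq1$, we have $r\bar\eta\geq C_1/\sqrt2>p_1$. Elsewhere, $\bar\eta\geq\sqrt{A/2}$. Also $Q(1,t)<B_0^{-2}$. So, for large $A$, both inequalities hold at $t=0$ and at $r=1$. Consider a first interior contact.

If $Q=A$ at that point, then $B^2=y$ there, and \eqref{equn_Q} gives
\[
Q_t\leq-6B_0^4A^2+2C_1^2A<0
\]
for large $A$. If instead $\eta=\bar\eta$, we use
\[
\Delta\bar\eta=-Ay(m+3y)\bar\eta,\qquad r\bar\eta'+\bar\eta=y\bar\eta.
\]
Since $Q\leq A$, equation \eqref{equn_eta} gives
\[
\eta_t\leq B^2y\bar\eta\big(\kappa Q-A(m+3y)\big)<0.
\]
Both cases are impossible, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flat}]
By Lemma \ref{lem_flat}, the solution exists for all time, and all derivatives of $\omega$ and $\eta$ are bounded for $t\geq1$. At a positive maximum of $p$, equation \eqref{equn_pr} gives $p_t\leq-mB_0^2p$. So $p\to0$ exponentially fast.

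At a maximum of $B$ exceeding $1$, we have $(B-1)_t\leq-(B-1)$. At a minimum of $B$ below $1$, there are two possibilities. If it is at $r=1$, then $1-B\leq p$ by \eqref{equn_bcr}. Otherwise \eqref{inequn_Bmin} holds, and
\[
(1-B)_t\leq-B_0(1-B)+p^2.
\]
Hence $B\to1$ uniformly and exponentially fast.

Thus $r^2\omega$ and $r\eta$ decay exponentially. The derivative bounds and interpolation show that $\omega$, $\eta$ and all their derivatives do so as well. The limit $B=1$, $f=1$ is hot flat space. The gauge vector field also decays exponentially, so the Ricci flow itself converges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_surgery}]
Close to the singular time, the core of $g^-(t)$ has radius less than $r_0$. On $\{b\geq r_0\}$, the functions $B$ and $p$ are then smooth and positive functions of $r=b$. Extend them smoothly to $[0,1]$, with $B>0$ and $p\geq0$, and with $B=1$ and $p=0$ near $r=0$. Define $f$ by $\log f=-\int_r^1p/B$. This gives a surgery at radius $r_0$.

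Any surgery leaves the metric unchanged near $\partial M$, so \eqref{equn_P2} and \eqref{equn_compat} still hold. Theorem \ref{thm_flat} therefore applies to the new metric.
\end{proof}

\end{document}
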